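\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{\bf\Large The Exact $\Gamma$-Limit of Weak-Type Nonlocal Functionals\\ with Small Exponent in Every Dimension\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 49J45; Secondary 26B30, 26D10.\endgraf {\it Key words and phrases.} Gamma-convergence, nonlocal functional, total variation, sharp constant.}}
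\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\gamma\in(0,\infty)$, the functionals
\[
G_{\lambda,\gamma}(u;\Omega):=\lambda\iint_{\Omega\times\Omega}\one_{\{|u(x)-u(y)|\ge\lambda|x-y|^{1+\gamma}\}}|x-y|^{\gamma-N}\,dx\,dy
\]
are known to $\Gamma$-converge, as $\lambda\to\infty$, to a multiple of the total variation. The multiple is defined by a cell problem. We solve this cell problem in all dimensions at once when $\gamma$ is below an absolute constant $\gamma_0>0$: its value is $\frac1{1+\gamma}\int_{\mathbb S^{N-1}}|\omega_N|\,d\mathcal H^{N-1}$, the cost of a flat unit jump. The proof gives a sharp one-dimensional inequality that holds for each fixed $\lambda$. We also show that the formula is false in the plane when $\gamma$ is large, because rippled interfaces then cost less than flat ones. Thus the question of Gobbino and Picenni, whether the $\Gamma$-limit is the relaxation of the pointwise limit, has a positive answer for small $\gamma$ in every dimension and a negative answer for large $\gamma$ in dimension two.
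\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge1$, $\gamma\in(0,\infty)$, and $\Omega\subset\R^N$ be open. For $\lambda\in(0,\infty)$ and measurable $u:\Omega\to\R$, put
\[
G_{\lambda,\gamma}(u;\Omega):=\lambda\iint_{\Omega\times\Omega}\one_{\{|u(x)-u(y)|\ge\lambda|x-y|^{1+\gamma}\}}|x-y|^{\gamma-N}\,dx\,dy,
\qquad K_N:=\int_{\mathbb S^{N-1}}|\omega_N|\,d\mathcal H^{N-1}(\omega).
\]
In particular, $K_1=2$ and $K_2=4$. These functionals form the case $p=1$ of a family introduced by Brezis, Van Schaftingen, and Yung \cite{bvy} for $\gamma=N$, and by the same authors and Seeger \cite{bsvy} in general.

As $\lambda\to\infty$, they charge the different parts of a derivative differently. The absolutely continuous part costs $K_N/\gamma$ per unit mass \cite{bsvy}, and the jump part costs $K_N/(1+\gamma)$ \cite{bsvy,p24}. Lahti \cite{la} proved that the Cantor part costs at least $K_N/(1+\gamma)$; see also Lahti and Li \cite{ll}. The $L^1$-relaxation of the pointwise limit is therefore $\frac{K_N}{1+\gamma}|Du|$.

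Brezis \cite[Open Problem 9.3]{b23} and Brezis et al.\ \cite[Section 7C]{bsvy} asked for the $\Gamma$-limit. Lin, Yang, Yang, Yuan, and Zhang \cite{l1,l2} proved that it exists and equals $C^{\cell}_{N,\gamma}|Du|$, where
\begin{equation}\label{cell}
C^{\cell}_{N,\gamma}:=\inf\Big\{\liminf_{j\to\infty}G_{\lambda_j,\gamma}(u_j;Q_0):\ \lambda_j\to\infty,\ u_j\to\ell\text{ in }L^1(Q_0)\Big\},
\end{equation}
$Q_0:=(-\frac12,\frac12)^N$, and $\ell(x):=x_N$. Formula \eqref{cell} does not reveal the value of the constant. Gobbino and Picenni \cite{gp} obtained the bounds
\[
K_N\frac{\log2}{2^{1+\gamma}-1}\le C^{\cell}_{N,\gamma}\le\frac{K_N}{1+\gamma}
\]
and asked in \cite[Remark 1.3]{gp} whether the upper one is attained. The question is recorded as open in the recent article of Picenni \cite{p26}. The one member of the family whose nonzero $\Gamma$-limit has been computed in the literature is $\gamma=-p$. There the $\Gamma$-limit is strictly below the pointwise limit (Nguyen \cite{n11}), and its value was found by Antonucci et al.\ \cite{agmp} with a rearrangement argument.

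Our main result computes \eqref{cell} for an interval of exponents that does not depend on the dimension. No gap occurs there.

\begin{theorem}\label{main}
There exists an absolute constant $\gamma_0\in(0,\infty)$ such that, for any $N\ge1$ and $\gamma\in(0,\gamma_0]$,
\[
C^{\cell}_{N,\gamma}=\frac{K_N}{1+\gamma}.
\]
Consequently, on any bounded interval or bounded Lipschitz domain $\Omega$, the family $G_{\lambda,\gamma}(\cdot;\Omega)$ $\Gamma$-converges in $L^1(\Omega)$, as $\lambda\to\infty$, to the functional equal to $\frac{K_N}{1+\gamma}|Du|(\Omega)$ on $BV(\Omega)$ and to $\infty$ elsewhere.
\end{theorem}

We deduce it from the following inequality, which involves no limit and no regularity assumption.

\begin{theorem}\label{line}
Let $\gamma\in(0,\gamma_0]$ and $\lambda\in(0,\infty)$. If $u:\R\to\R$ is measurable, equal to a constant $u_-$ near $-\infty$ and to a constant $u_+$ near $\infty$, then
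\[
G_{\lambda,\gamma}(u;\R)\ge\frac{2}{1+\gamma}|u_+-u_-|.
\]
Equality holds for a single jump of any height.
\end{theorem}

A restriction on $\gamma$ is necessary, even in the plane.

\begin{theorem}\label{plane}
For any sufficiently large $\gamma$, $C^{\cell}_{2,\gamma}<K_2/(1+\gamma)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] By \cite[Theorem 1.4]{l2}, Theorem \ref{main} also identifies the $\Gamma$-limit on $\R^N$ in $L^1_{\rm loc}$. The strict inequality used there to define the superlevel set does not change the constant.
\item[(ii)] By Lemma \ref{slice}, the strict inequality in Theorem \ref{plane} passes to $N=1$.
\item[(iii)] The constant $\gamma_0$ given by our proof is very small, and we do not compute it. In particular, we do not determine the constant for the exponent $\gamma=N$ in Brezis's formulation. Nor do we treat $p>1$.
\end{enumerate}
\end{remark}

The difficulty in Theorem \ref{line} is that equality holds for all increasing staircases with well separated steps, whatever their heights. No estimate may lose a fixed fraction of the energy, and every error must vanish on these staircases. We write the deficit in Theorem \ref{line} as the integral of a function $Q$ over $(0,1)$, where the endpoint $1$ corresponds to the threshold $|u(x)-u(y)|=\lambda|x-y|^{1+\gamma}$. We then use two ingredients.

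\emph{Away from the threshold}, we count with signs the jumps of $u$ crossed by the graph of a random Cantor function. The count is an integer, so its square dominates its absolute value. This inequality is an equality for a single jump, and it controls smooth averages of $Q$ when $\gamma$ is small.

\emph{At the threshold}, we use a nonlinear argument. We first contract the range of $u$ so as to minimize the deficit. This prevents the graph of $u$ from following the threshold curve on a large set. We then show that the remaining part of the integral is bounded from below by a small negative multiple of an averaged defect in the triangle inequality. That defect can be absorbed.

Several tools come from elsewhere. The inequality $n^2\ge|n|$ for integers is the source of the hypermetric inequalities for cuts; see \cite{dl}. Random dyadic lattices are standard in harmonic analysis; see \cite{ntv}. Truncated differences were applied to these functionals, with non-sharp constants, by Dai et al.\ \cite{dyyz}, who credit an idea of Frank. Lemma \ref{thin} ends with the usual counting argument for porous sets, and Lemma \ref{lusin} is a Calder\'on--Zygmund stopping time.

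The plan is as follows. Section \ref{s2} reduces the problem to step functions and introduces $Q$. Sections \ref{s3} and \ref{s4} contain the two ingredients. They are combined in Section \ref{s5} to prove Theorems \ref{main} and \ref{line}. Section \ref{s6} proves Theorem \ref{plane}.

We close with some notation. Throughout,
\[
b:=1+\gamma,\qquad t_+:=\max\{t,0\},\qquad\varphi_T(t):=\min\{|t|,T\}.
\]
We write $|A|$ for Lebesgue measure and $\#A$ for cardinality. The notation $f\lesssim g$ means $f\le Cg$. Unless stated otherwise, $C$ is an absolute positive constant; in particular, it does not depend on $\gamma$. In Sections \ref{s3}--\ref{s5} we assume that $\gamma$ is small.

\section{Preliminaries}\label{s2}

We use the following two facts from \cite[Theorem 1.1 and Proposition 3.3]{l1}.

\begin{lemma}\label{known}
Let $N\ge1$ and $\gamma\in(0,\infty)$.
\begin{enumerate}
\item[\rm(i)] On any bounded interval or bounded Lipschitz domain $\Omega$, $G_{\lambda,\gamma}(\cdot;\Omega)$ $\Gamma$-converges in $L^1(\Omega)$ to the functional equal to $C^{\cell}_{N,\gamma}|Du|(\Omega)$ on $BV(\Omega)$ and to $\infty$ elsewhere.
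\item[\rm(ii)] There exist $\lambda_j\to\infty$, $\rho_j\to0$, and $V_j\in L^\infty(Q_0)$ such that $G_{\lambda_j,\gamma}(V_j;Q_0)\to C^{\cell}_{N,\gamma}$, $V_j=\ell$ at the points within distance $\rho_j$ of $\partial Q_0$, $\lambda_j\rho_j^\gamma\to\infty$, and $\|V_j-\ell\|_{L^\infty}/(\lambda_j\rho_j^b)\to0$.
\end{enumerate}
\end{lemma}

The next lemma is standard; compare \cite{gp}.

\begin{lemma}\label{slice}
For any $N\ge1$ and $\gamma\in(0,\infty)$, $\frac{K_N}2C^{\cell}_{1,\gamma}\le C^{\cell}_{N,\gamma}\le\frac{K_N}b$.
\end{lemma}

\begin{proof}
We have
\[
G_{\lambda,\gamma}(\one_{\{x_N>0\}};Q_0)\le\lambda\int_{|z|\le\lambda^{-1/b}}|z_N||z|^{\gamma-N}\,dz=\frac{K_N}b,
\]
so Lemma \ref{known}(i) gives the upper bound. In polar coordinates, $G_{\lambda,\gamma}(u;Q_0)$ is one half of the integral, over $\omega\in\mathbb S^{N-1}$ and $z\in\omega^\perp$, of the one-dimensional energy of $t\mapsto u(z+t\omega)$. If $u_j\to\ell$ in $L^1(Q_0)$, then any subsequence has a further subsequence converging in $L^1$ on almost every line. Fatou's lemma and Lemma \ref{known}(i) with $N=1$ give the lower bound.
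\end{proof}

We now work on the line. A pair $x<y$ is \emph{bad} for $u$ if $|u(y)-u(x)|\ge(y-x)^b$. Let
\[
E(u):=\iint_{(x,y)\text{ bad}}(y-x)^{\gamma-1}\,dx\,dy,\qquad H(u):=|u_+-u_-|.
\]
Both quantities are multiplied by $L^{-b}$ under the rescaling
\begin{equation}\label{scale}
u\mapsto L^{-b}u(L\,\cdot+x_0).
\end{equation}
A \emph{step function} is a function that is locally constant outside a finite set.

\begin{definition}
A step function $u$ is \emph{reduced} if, for any bounded interval $J$,
\begin{equation}\label{red}
b\iint_{(x,y)\text{ bad},\ u(x),u(y)\in J}(y-x)^{\gamma-1}\,dx\,dy\le|J|.
\end{equation}
\end{definition}

This property is preserved by \eqref{scale} and by $u\mapsto-u$.

\begin{lemma}\label{reduce}
Fix $\gamma$. If $bE(u)\ge H(u)$ for any reduced step function $u$, then the inequality in Theorem \ref{line} holds.
\end{lemma}

\begin{proof}
Let $u_0$ be a step function. The functions $\pi\circ u_0$, with $\pi$ $1$-Lipschitz and $\pi(0)=0$, form a compact subset of a finite-dimensional space. The functional $bE-H$ is continuous on this set; let $u$ be a minimizer. Given $J$, put $\pi_J(t):=\int_0^t\one_{\R\setminus J}$. Passing from $u$ to $\pi_J\circ u$ creates no bad pair, removes those counted in \eqref{red}, and lowers $H$ by at most $|J|$. Hence $u$ is reduced, and
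\[
bE(u_0)-H(u_0)\ge bE(u)-H(u)\ge0.
\]

Now let $u$ be as in Theorem \ref{line}. By truncation we may assume that its values lie between $u_-$ and $u_+$. Choose uniformly bounded step functions $u_n\to u$ almost everywhere, all equal to $u$ outside one bounded interval. Their bad pairs lie in a fixed bounded set, on which $(y-x)^{\gamma-1}$ is integrable. The reverse Fatou lemma gives $bE(u)\ge\limsup_nbE(u_n)\ge H(u)$. Finally, $G_{\lambda,\gamma}(u;\R)=2E(u(\lambda^{-1/b}\,\cdot))$.
\end{proof}

Let $u$ be a step function with jumps at $c_1<\dots<c_n$. Let $\sigma_i\in\{\pm1\}$ be the sign of the $i$th jump and $I_i$ the interval between $u(c_i-)$ and $u(c_i+)$. For $i<j$, put $r_{ij}:=c_j-c_i$ and
\[
m_{ij}(T):=|I_i\cap(I_j-T)|,\qquad q_{ij}(T):=\sigma_i\sigma_j\big[m_{ij}(T)+m_{ij}(-T)-2m_{ij}(0)\big].
\]
For $\theta,t\in(0,1]$, define
\[
Q(\theta):=\sum_{i<j}q_{ij}\big((r_{ij}/\theta)^b\big),\qquad\cP(t):=\int_0^t(t-\theta)Q(\theta)\,d\theta,\qquad\cS:=\int_0^1\cP(t)\,dt.
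\]
The function $Q$ is bounded. We also need the defect in the triangle inequality,
\[
d_T(x,z,y):=\varphi_T(u(z)-u(x))+\varphi_T(u(y)-u(z))-\varphi_T(u(y)-u(x))\ge0.
\]
For $\delta>0$ and any function $v$, we define the mixed difference
\begin{align*}
\Box^\delta_Tv(x,y):={}&\varphi_T(v(y)-v(x))+\varphi_T(v(y+\delta)-v(x+\delta))\\
&-\varphi_T(v(y+\delta)-v(x))-\varphi_T(v(y)-v(x+\delta)).
\end{align*}
The distribution $-\varphi_T''$ has unit masses at $\pm T$ and mass $-2$ at $0$. Therefore, with $\kappa_x(a):=\one_{\{v(x+\delta)>a\}}-\one_{\{v(x)>a\}}$,
\begin{equation}\label{box}
\Box^\delta_Tv(x,y)=\int_\R\kappa_x(a)\big[\kappa_y(a+T)+\kappa_y(a-T)-2\kappa_y(a)\big]\,da.
\end{equation}

\begin{lemma}\label{ident}
Let $u$ be a step function. Then the following assertions hold.
\begin{enumerate}
\item[\rm(i)] $bE(u)-H(u)=\int_0^1Q(\theta)\,d\theta$.
\item[\rm(ii)] $\cP\ge0$, and
\[
\cS=\int_0^\infty\iiint_{x<z<y<x+R}d_{R^b}(x,z,y)\,dx\,dz\,dy\,\frac{dR}{R^4}.
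\]
\item[\rm(iii)] For $\varepsilon\in(0,\frac14)$, let $h_\varepsilon(\theta):=(1-|\theta-1+2\varepsilon|/\varepsilon)_+$. Then
\[
\int_0^1h_\varepsilon(\theta)Q(\theta)\frac{d\theta}\theta=\int_0^\infty\frac1{\varepsilon R}\int_\R\Box^{\varepsilon R}_{R^b}u(x,x+R-2\varepsilon R)\,dx\,\frac{dR}R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_T(r):=\int_\R\varphi_T(u(x+r)-u(x))\,dx$. For $r>\delta$,
\begin{equation}\label{second}
\int_\R\Box^\delta_Tu(x,x+r)\,dx=2\Phi_T(r)-\Phi_T(r+\delta)-\Phi_T(r-\delta).
\end{equation}
If $\delta$ is small, \eqref{box} shows that the left-hand side equals $\sum_{i<j}q_{ij}(T)(\delta-|r-r_{ij}|)_+$. So, on $(0,\infty)$, $-\Phi_T''$ is the sum of the point masses $q_{ij}(T)$ placed at $r_{ij}$. The substitution $\theta=r_{ij}/R$ then gives, whenever $f(\theta)/\theta$ is bounded,
\begin{equation}\label{master}
\int_0^1f(\theta)Q(\theta)\frac{d\theta}\theta=-\int_0^\infty\int_{(0,R)}f\Big(\frac rR\Big)\,\Phi''_{R^b}(dr)\,\frac{dR}R.
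\end{equation}
Taking $f=h_\varepsilon$ and using \eqref{second}, we obtain (iii).

The function $F(r,T):=\Phi_T(r)/r$ is a finite sum of products of continuous, piecewise smooth functions of $r$ and of $T$. Almost everywhere,
\[
\partial_TF=\frac1r\big|\{x:|u(x+r)-u(x)|\ge T\}\big|,\qquad\partial_rF=\frac1{r^2}\int_{(0,r)}s\,\Phi_T''(ds).
\]
Moreover, $F(R,R^b)$ tends to $0$ as $R\to0$ and to $H(u)$ as $R\to\infty$. Integrating its derivative, we find $H(u)=bE(u)+\int_0^\infty\partial_rF(R,R^b)\,dR$. By \eqref{master} with $f(\theta)=\theta$, this is (i).

Finally, for $\rho>0$, two integrations by parts give
\[
-\int_{(0,\rho)}r(\rho-r)\,\Phi_T''(dr)=2\int_0^\rho\Phi_T(r)\,dr-\rho\Phi_T(\rho)=\iint_{x<z<x+\rho}d_T(x,z,x+\rho)\,dx\,dz.
\]
Thus \eqref{master} with $f(\theta)=\theta(t-\theta)_+$ yields
\[
\cP(t)=\int_0^\infty\iint_{x<z<x+tR}d_{R^b}(x,z,x+tR)\,dx\,dz\,\frac{dR}{R^3}\ge0.
\]
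Integration in $t$ proves (ii).
\end{proof}

\section{The Estimate away from the Threshold}\label{s3}

This section is devoted to the following estimate for smooth averages of $Q$.

\begin{proposition}\label{soft}
There exist numbers $o_\gamma$, depending only on $\gamma$ and tending to $0$ as $\gamma\to0^+$, with the following property. Let $\nu\in C^3(0,\infty)$ be nonnegative and vanish on $[1-w,\infty)$ for some $w>0$. Assume that $|\nu^{(m)}(\theta)|\le A\theta^{1/2-m}$ for $m\in\{0,1,2,3\}$ and all $\theta>0$. Then, for any step function $u$,
\[
\int_0^1\nu(\theta)Q(\theta)\,d\theta\ge-Ao_\gamma\int_0^1t^{-3/2}\cP(t)\,dt.
\]
\end{proposition}

\subsection{An Integrality Inequality and a Random Cantor Function}

\begin{lemma}\label{integer}
For any step function $u$ and any real numbers $\psi_1,\dots,\psi_n$,
\[
\sum_{i<j}q_{ij}(\psi_j-\psi_i)\ge0.
\]
\end{lemma}

\begin{proof}
The function $Z_\psi(a):=\sum_i\sigma_i\one_{I_i}(a+\psi_i)$ takes integer values and has integral $u_+-u_-$. Hence $\int Z_\psi^2\ge\int|Z_\psi|\ge H(u)$. For $\psi=0$, $|Z_0|$ is the indicator of the interval between $u_-$ and $u_+$, so $\int Z_0^2=H(u)$. Expanding the squares, we obtain
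\[
0\le\int Z_\psi^2+\int Z_{-\psi}^2-2\int Z_0^2=2\sum_{i<j}q_{ij}(\psi_j-\psi_i).\qedhere
\]
\end{proof}

If $\gamma$ were $0$, the choice $\psi_i=c_i/\theta$ would give $Q\ge0$. For $\gamma>0$, no function has increments $(y-x)^b$, and we use a random substitute.

\begin{lemma}\label{cantor}
For small $\gamma$, there exist a random increasing function $\psi$ on $\R$, a random variable $\Theta\in(0,1]$, and a number $c_\gamma>0$ with the following properties. For any $x<y$, $\psi(y)-\psi(x)$ has the same law as $((y-x)/\Theta)^b$. Moreover,
\begin{equation}\label{tail}
c_\gamma+\int_0^1\big|\mathbb P(\Theta\le t)-c_\gamma t\big|\,t^{-5/2}\,dt\to0\quad\text{as }\gamma\to0^+.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be uniform on $(0,1)$. For $l\in\{2^{k+U}:k\in\Z\}$, let $\mathbb L_l$ be a uniformly distributed translate of $l\Z$, chosen so that $\mathbb L_{2l}\subset\mathbb L_l$. Let $\mu$ be the measure with mass $(2^b-2)l^b$ at each point of $\mathbb L_l\setminus\mathbb L_{2l}$. The law of $\mu$ is invariant under translations and under $\mu\mapsto L^{-b}\mu(L\,\cdot)$. Summing a geometric series shows that each component of $\R\setminus\mathbb L_l$, which we call a cell, has mass $l^b$.

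Let $I:=(0,1)$, and let $J$ be the mass of the heaviest atom in $I$; this atom is almost surely unique. Moving away from it on either side, we split the rest of $I$ into cells of strictly decreasing lengths. A cell of length $l_i$ is followed by an atom of mass $(2^b-2)l_i^b$. Hence
\[
\mu(I)=J+(2^b-1)\sum_il_i^b,\qquad\sum_il_i=1,
\]
and each length occurs at most twice. Since
\[
1\ge\sum_il_i^b\ge1-\gamma\sum_il_i\log\frac1{l_i}\ge1-C\gamma,
\]
there is an absolute constant $C_1$ such that $|\mu(I)-J-1|\le C_1\gamma$. Let $\psi$ be a primitive of $\mu/(1-C_1\gamma)$, and put $\Theta:=(\psi(1)-\psi(0))^{-1/b}$. Then $\Theta\le1$, and the assertion on the increments follows from the invariance of $\mu$.

We have $J\ge\tau$ exactly when $I$ meets $\mathbb L_l$, where $l$ is the least available length with $(2^b-2)l^b\ge\tau$. This length has the law of $2^U(\tau/(2^b-2))^{1/b}$. Therefore
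\[
\mathbb P(J\ge\tau)=\mathbb E\min\{1,1/l\}\le c'_\gamma\tau^{-1/b},\qquad c'_\gamma:=\frac{(2^b-2)^{1/b}}{2\log2},
\]
with equality if $\tau\ge2^b-2$. With $\tau:=(1-C_1\gamma)t^{-b}$,
\[
\mathbb P(J\ge\tau)\le\mathbb P(\Theta\le t)\le\mathbb P(J\ge\tau-1-C_1\gamma).
\]
Put $c_\gamma:=c'_\gamma(1-C_1\gamma)^{-1/b}$, which tends to $0$. Then $|\mathbb P(\Theta\le t)-c_\gamma t|\lesssim c_\gamma t^2$ for $t\le\frac14$. Also, $\mathbb P(\Theta\le t)\to0$ for each fixed $t<1$. Dominated convergence on $(\frac14,1)$ now gives \eqref{tail}.
\end{proof}

\subsection{Proof of Proposition \ref{soft}}

\begin{proof}[Proof of Proposition \ref{soft}]
Fix $t\in(0,1)$. Apply Lemma \ref{integer} with $\psi_i:=t^{-b}\psi(c_i)$ and take expectations. Each term depends on a single increment of $\psi$, so we obtain $\mathbb E\,Q(t\Theta)\ge0$. Integrating against $\nu(t)\,dt$ gives
\begin{equation}\label{proc}
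\int_0^1k(\theta)Q(\theta)\,d\theta\ge0,\qquad k(\theta):=\mathbb E\big[\Theta^{-1}\nu(\theta/\Theta)\big].
\end{equation}
Like $\nu$, the function $k$ vanishes on $[1-w,\infty)$.

Fix $\theta\in(0,1)$ and let $g(t):=t^{-3}\nu''(\theta/t)$, which vanishes for $t\le\theta$. Then
\[
k''(\theta)=\mathbb E\,g(\Theta)=\nu''(\theta)-\int_0^1\mathbb P(\Theta\le t)\,g'(t)\,dt.
\]
We have $|g'(t)|\lesssim A\theta^{-3/2}t^{-5/2}$. Moreover, the substitution $s=\theta/t$ shows that
\[
\int_0^1tg'(t)\,dt=\nu''(\theta)-\theta^{-2}\int_\theta^\infty s\nu''(s)\,ds=\nu''(\theta)-\frac{\nu(\theta)-\theta\nu'(\theta)}{\theta^2},
\]
and the right-hand side is at most $3A\theta^{-3/2}$ in modulus. Thus \eqref{tail} gives
\[
|\nu''(\theta)-k''(\theta)|\le Ao_\gamma\theta^{-3/2}
\]
with $o_\gamma\to0$. By Taylor's formula at $1$ and Fubini's theorem,
\[
\int_0^1(\nu-k)Q\,d\theta=\int_0^1(\nu-k)''(t)\,\cP(t)\,dt.
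\]
Since $\cP\ge0$, this and \eqref{proc} prove the proposition.
\end{proof}

\section{The Estimate at the Threshold}\label{s4}

Fix a polynomial $a$ with $a(0)>0$. Fix also a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $w>0$, let
\begin{equation}\label{fw}
f_w(\theta):=\int_0^\infty a(\varepsilon)\zeta(\varepsilon/w)h_\varepsilon(\theta)\frac{d\varepsilon}\varepsilon,
\end{equation}
with $h_\varepsilon$ given by the formula in Lemma \ref{ident}(iii). The main result of this section is the following.

\begin{proposition}\label{edge}
There exist positive constants $\alpha$, $\gamma_1$, $w_1$, and $C$, depending at most on $a$ and $\zeta$, such that, for any $\gamma\in(0,\gamma_1]$, $w\in(0,w_1]$, and any reduced step function $u$,
\[
\int_0^1f_w(\theta)Q(\theta)\frac{d\theta}\theta\ge-Cw^{\alpha/4}\cS.
\]
\end{proposition}

By \eqref{scale}, it will suffice to work on a window of unit size at a small resolution $\delta=2^{-j}$. The relevant part of $\cS$ is
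\[
\cS_\delta(u):=\int_\delta^{200}\iiint_{|x|<50,\ x<z<y<x+R}d_{R^b}(x,z,y)\,dx\,dz\,dy\,\frac{dR}{R^4}.
\]

\subsection{Almost Monotonicity on a Window}

\begin{lemma}\label{mono}
Let $u$ be a step function. After replacing $u$ by $-u$ if necessary, we have, for any $r\in[\delta,20]$,
\begin{align}
\iint_{x,y\in[-20,20],\ 0<y-x<r}\min\{(u(x)-u(y))_+,r^b\}\,dx\,dy&\lesssim r^2\cS_\delta(u),\label{m1}\\
\int_{-20}^{20-r}\min\{(u(x)-u(x+r))_+,r\}\,dx&\lesssim r\delta^{-\gamma}\cS_\delta(u).\label{m2}
\end{align}
\end{lemma}

\begin{proof}
Let $e_T(x,y):=\min\{(u(x)-u(y))_+,T\}$. The functions $\min\{t_+,T\}$ and $\min\{(-t)_+,T\}$ are subadditive and their sum is $\varphi_T$. Hence
\begin{equation}\label{sub}
0\le e_T(x,z)+e_T(z,y)-e_T(x,y)\le d_T(x,z,y).
\end{equation}
Let $X_r$ be the set of all $x$ such that $(x,x+r)$ meets $[-20,20]$. Put
\[
g_T(r):=\int_{X_r}e_T(x,x+r)\,dx,\qquad\Gamma(r,T):=\frac1{r^2}\int_0^rg_T(s)\,ds.
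\]
By \eqref{sub}, for $s\in(0,r)$,
\[
g_T(s)+g_T(r-s)\le g_T(r)+\int_{X_r}d_T(x,x+s,x+r)\,dx.
\]
Integrating in $s$, we find that
\[
\partial_r\Gamma(r,T)\ge-\frac1{r^3}\int_{X_r}\int_x^{x+r}d_T(x,z,x+r)\,dz\,dx.
\]
Also, $\Gamma$ is nondecreasing in $T$. We integrate along the curve $T=(Ar)^b$ and average over $A\in(1,2)$. This gives, for $r\in[\delta,20]$,
\begin{equation}\label{tele}
\Gamma(r,r^b)\le\Gamma(20,40^b)+C\cS_\delta(u).
\end{equation}

Choose the sign of $u$ so that $u(x')\le u(y')$ for at least half of the pairs $(x',y')\in(-42,-41)\times(41,42)$. For such a pair, for $-40<x<y<40$, and for $R\in(100,200)$, two applications of \eqref{sub} give
\[
e_{40^b}(x,y)\le e_{R^b}(x,y)\le d_{R^b}(x',x,y)+d_{R^b}(x',y,y').
\]
Integration in all five variables shows that $\Gamma(20,40^b)\lesssim\cS_\delta(u)$. With \eqref{tele}, this proves \eqref{m1}.

To obtain \eqref{m2}, average the inequality $e_{r^b}(x,x+r)\le e_{r^b}(x,z)+e_{r^b}(z,x+r)$ over $z\in(x,x+r)$. Then use \eqref{m1} and $r\le\delta^{-\gamma}r^b$.
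\end{proof}

The next lemma removes spikes. For $\xi\in[0,\delta)$, let $L_\xi:=(\xi+\delta\Z)\cap[-2,4]$. An \emph{average over $\xi$} is taken with respect to $d\xi/\delta$.

\begin{lemma}\label{lusin}
Assume \eqref{m2}, and put $J:=\delta^{-\gamma}\log(1/\delta)\,\cS_\delta(u)$. Then there exists a measurable function $v$ on $[-2,4]$ such that $|\{v\ne u\}|\lesssim J$ and the average over $\xi$ of
\[
V_\xi:=\sum_{x,\,x+\delta\in L_\xi}(v(x)-v(x+\delta))_+
\]
is at most $CJ$.
\end{lemma}

\begin{proof}
We define $v$ on each $L_\xi$ separately. For $z\in(\xi+\delta\Z)\cap[-10,-2)$, let $\mathcal T_z$ be the tree of d\-y\-adic subintervals of $[z,z+16]$ of length at least $\delta$. For $I=[x,y]$, let $\Delta_I:=(u(x)-u(y))_+$. Define the cost of $\mathcal T_z$ to be $\sum_{I\in\mathcal T_z}\min\{\Delta_I,|I|\}$.

A given lattice interval $I$ belongs to at most a fraction $2\delta/|I|$ of these trees. By \eqref{m2}, applied with each of the lengths $\delta,2\delta,\dots,16$, the average of the cost over $z$ and $\xi$ is at most $CJ$. For each $\xi$, take the first tree of least cost, and denote this cost by $J_\xi$.

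Call $I$ \emph{steep} if $\Delta_I>|I|$. If the root or one of its two children is steep, then $J_\xi\ge8$, and we set $v:=0$ on $L_\xi$. Otherwise, consider the maximal intervals $P$ of the tree that have a steep child. They do not overlap, and $\sum|P|\le2J_\xi$. None of them is steep, by maximality. At the lattice points interior to $P$, let $v$ be the value of $u$ at the left endpoint of $P$. Elsewhere let $v:=u$.

The steps inside $P$ contribute at most $\Delta_P\le|P|$ to $V_\xi$. The remaining intervals of length $\delta$ are not steep, so they contribute at most $J_\xi$ in total. In both cases,
\[
\delta\,\#\{x\in L_\xi:v(x)\ne u(x)\}+V_\xi\lesssim J_\xi.
\]
Averaging over $\xi$ finishes the proof.
\end{proof}

\subsection{Reduced Functions Do Not Follow the Threshold}

We first show that a function close to a line of slope at least $1$ has large energy. The argument is the pigeonhole principle.

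\begin{lemma}\label{ramp}
There exists an absolute constant $\eta_0>0$ with the following property. Let $\eta\in(0,\eta_0]$, and assume that $\eta^{-\gamma}\le2$ and $10^{-1/\gamma}\le\eta$. Let $s\in[1,100]$, and let $G\subset(0,1)$ satisfy $|G|\ge\frac12$. Then no reduced step function $u$ satisfies $|u(y)-sy|\le\eta s$ for all $y\in G$.
\end{lemma}

\begin{proof}
Suppose that $u$ does. Let $h:=10^{-1/\gamma}$ and $\sigma\in(s+\eta,s+1)$. The values of $u(y)-\sigma y$ on $G$ are covered by at most $202(\sigma-s)/h$ intervals of length $h$. By the Cauchy--Schwarz inequality, the set of all $(x,y)\in G\times G$ with
\begin{equation}\label{near}
r:=y-x>2h\quad\text{and}\quad|u(y)-u(x)-\sigma r|\le h
\end{equation}
has measure at least $\frac h2\big(\frac{c}{\sigma-s}-4\big)$, with an absolute $c>0$.

All these pairs are bad. Indeed, if $r\le h/\eta$, then $r^\gamma\le\frac15$ and $\sigma r-h\ge r/2$. If $r>h/\eta$, then $\sigma r-h\ge(\sigma-\eta)r\ge r\ge r^b$.

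A given pair satisfies \eqref{near} only for $\sigma$ in an interval of length $2h/r$. Also, $r^{\gamma-1}\ge\frac1{10r}$ when $r\ge h$. Integrating in $\sigma$, we obtain
\[
\iint_{(x,y)\in G\times G\text{ bad}}(y-x)^{\gamma-1}\,dx\,dy\ge\frac1{40}\Big(c\log\frac1\eta-4\Big).
\]
On the other hand, $u(G)$ lies in an interval of length at most $200$. If $\eta_0$ is small, this contradicts \eqref{red}.
\end{proof}

Call a $C^1$ function $p$ on $[-2,4]$ a \emph{threshold curve} if $|p'-1|\le4\gamma$ everywhere or $|p'+1|\le4\gamma$ everywhere.

\begin{lemma}\label{thin}
There exist absolute constants $\alpha\in(0,\frac1{10})$, $\gamma_1\in(0,\frac\alpha4)$, and $\delta_1>0$ with the following property. Let $\gamma\le\gamma_1$ and $\delta\le\delta_1$. Let $u$ be a reduced step function satisfying \eqref{m1} and $\cS_\delta(u)\le\delta^{1/2}$. Then, for any threshold curve $p$, the set $Y:=\{y\in[-2,4]:|u(y)-p(y)|\le3\delta\}$ satisfies $|Y|\lesssim\delta^\alpha$.
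\end{lemma}

\begin{proof}
Fix an integer $M\ge100$ such that $\eta:=7/M\le\min\{\eta_0,\frac1{20}\}$. Take $\gamma$ so small that $4\gamma\le1/M$ and that Lemma \ref{ramp} applies with this $\eta$. Let $n$ be the largest integer with $l_0:=M^{-n}\ge\delta^{1/10}$. We use the $M$-adic subintervals of the six unit intervals that make up $[-2,4]$. An $M$-adic interval of length $l_0$ is \emph{heavy} if it meets $Y$ in a set of measure at least $l_0^2$.

We claim that each $M$-adic interval $I$ of length $l\in[Ml_0,1]$ has a child containing no heavy interval. Suppose not. Let $y$ belong to a child of $I$ other than the first or the last, and assume that $u(y)<p(y)-6l/M$. Each point $y'\in Y$ in the preceding child then satisfies
\[
0<y-y'<2l/M\quad\text{and}\quad u(y')-u(y)\ge l/M,
\]
and these $y'$ have measure at least $l_0^2$. By \eqref{m1} with $r:=2l/M$, the set of such $y$ has measure at most
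\[
Cl_0^{-2}\cS_\delta(u)\le C\delta^{3/10}\le\frac l{2M},
\]
provided that $\delta$ is small. The points with $u(y)>p(y)+6l/M$ are handled in the same way, using the following child. On $I$, the curve $p$ is within $l/M$ of an affine function of slope $\pm1$. Hence $u$ is within $\eta l$ of that affine function outside a subset of $I$ of measure $3l/M$.

Rescale $I$ to $(0,1)$ by \eqref{scale}. After adding a constant and possibly changing sign, we obtain a reduced step function $\widetilde u$ and a set $G\subset(0,1)$ such that
\[
|G|\ge1-\eta\quad\text{and}\quad|\widetilde u(y)-sy|\le\eta s\ \text{ on }G,\qquad\text{where }s:=l^{-\gamma}\ge1.
\]
Lemma \ref{ramp} shows that $s>100$. Take $x\in(0,\frac15)$, $z\in(\frac25,\frac35)$, and $y\in(\frac45,1)$, all in $G$. Both increments $\widetilde u(z)-\widetilde u(x)$ and $\widetilde u(y)-\widetilde u(z)$ are at least $10$. So the defect $d_{R^b}(x,z,y)$ of $\widetilde u$ equals $R^b$ for all $R\in(1,2)$. Scaling back, we find that $\cS_\delta(u)\gtrsim l^b\ge\delta^{1/5}$. For small $\delta$ this contradicts $\cS_\delta(u)\le\delta^{1/2}$, and the claim follows.

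By the claim, the heavy intervals have total length at most $6(1-1/M)^n$. The other intervals of length $l_0$ contribute at most $6l_0$ to $|Y|$. Since $l_0\le M\delta^{1/10}$, the lemma holds with $\alpha:=-\log(1-1/M)/(10\log M)$.
\end{proof}

\subsection{The Estimate on One Window}

Let $\chi$ and $\omega$ be nonnegative $C^2$ functions supported in $[-1,1]$ and $[\frac13,2]$, respectively. Let $T(r):=(r+2\delta)^b$, and define
\[
B(v):=\frac1\delta\iint\chi(x)\,\omega(y-x)\,\Box^\delta_{T(y-x)}v(x,y)\,dx\,dy.
\]
This quantity involves only the values of $v$ on $[-2,4]$. In this subsection, constants may depend on upper bounds for the $C^2$ norms of $\chi$ and $\omega$.

\begin{lemma}\label{window}
If $\gamma\le\gamma_1$, $\delta\le\delta_1$, and $u$ is a reduced step function, then $B(u)\ge-C\delta^{\alpha/2}\cS_\delta(u)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a crude bound.} Put $g_\tau(x,y):=\chi(x)\omega(y-x)\min\{|\tau|,T(y-x)\}$. Translating the variables in the four terms of $\Box$, we obtain
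\[
B(v)=\iint\mathcal W(x,y,v(y)-v(x))\,dx\,dy,
\]
where
\[
\mathcal W(x,y,\tau):=\frac1\delta\big[g_\tau(x,y)+g_\tau(x-\delta,y-\delta)-g_\tau(x,y-\delta)-g_\tau(x-\delta,y)\big].
\]
The function $r\mapsto\min\{|\tau|,T(r)\}$ is smooth except for a concave corner where $T(r)=|\tau|$. So $\partial_x\partial_yg_\tau$ is the sum of a bounded function and a nonnegative measure with bounded linear density on the line $T(y-x)=|\tau|$. The bounds are uniform in $\tau$. The bracket is the integral of $\partial_x\partial_yg_\tau$ over a square of side $\delta$. Therefore
\begin{equation}\label{kernel}
-C\delta\le\mathcal W(x,y,\tau)\le C\delta+C\one_{\{||\tau|-T(y-x)|\le3\delta\}}.
\end{equation}
Moreover, $\mathcal W$ vanishes unless $x,y\in[-2,4]$ and $y-x\in[\frac14,\frac52]$. In particular, $B(u)\ge-C\delta$. This proves the lemma when $\cS_\delta(u)>\delta^{1/2}$.

From now on, assume that $\cS_\delta(u)\le\delta^{1/2}$. Since $B(-u)=B(u)$, we may assume \eqref{m1} and \eqref{m2}. Let $v$ and $J$ be as in Lemma \ref{lusin}, and let $F:=\{v\ne u\}$. As $\gamma<\alpha/4$, we have
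\[
J\lesssim\delta^\alpha\quad\text{and}\quad\delta^\alpha J\lesssim\delta^{\alpha/2}\cS_\delta(u).
\]
It thus suffices to show that $B(u)\ge-C\delta^\alpha J$.

\emph{Step 2: from $u$ to $v$.} Lemma \ref{thin} and $|F|\lesssim J$ give
\begin{equation}\label{thinv}
|\{|v-p|\le3\delta\}|\lesssim\delta^\alpha\quad\text{for any threshold curve }p.
\end{equation}
Fix $x$ and a constant $c$. The function $y\mapsto c\pm T(y-x)$, restricted to $y-x\in[\frac14,\frac52]$, is a piece of a threshold curve. The same holds with the roles of $x$ and $y$ exchanged. The integrands of $B(u)$ and $B(v)$ differ only when $x\in F$ or $y\in F$. For such pairs, use the lower bound in \eqref{kernel} for $u$, and the upper bound together with \eqref{thinv} for $v$. This yields
\begin{equation}\label{uv}
B(u)\ge B(v)-C\delta^\alpha|F|\ge B(v)-C\delta^\alpha J.
\end{equation}

\emph{Step 3: upward crossings of a threshold curve.} We claim that, for any threshold curve $p$,
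\begin{equation}\label{cross}
\big|\{y\in[-2,4-\delta]:v(y)\le p(y)<v(y+\delta)\}\big|\lesssim\delta^\alpha.
\end{equation}
Let $g:=v-p$, and let $y<y'$ be consecutive points of this set in $L_\xi$. Then $g(y+\delta)>-2\delta$ and $g(y')\le0$. Let $z$ be the first point of $L_\xi\cap[y+\delta,y']$ with $g(z)\le3\delta$. Either $|g(z)|\le3\delta$, or $v(z-\delta)-v(z)>4\delta$. So the set in \eqref{cross} has at most
\[
1+\#\{z\in L_\xi:|g(z)|\le3\delta\}+\frac{V_\xi}{4\delta}
\]
points in $L_\xi$. Multiply by $\delta$ and average over $\xi$. Then \eqref{thinv} and Lemma \ref{lusin} give \eqref{cross}.

\emph{Step 4: the estimate for $v$.} The number $B(v)$ is the average over $\xi$ and $\xi'$ of
\[
B_{\xi,\xi'}:=\delta\sum_{x\in L_\xi}\sum_{y\in L_{\xi'}}\chi(x)\omega(y-x)\,\Box^\delta_{T(y-x)}v(x,y)=\delta^2\sum_{x\in L_\xi}\sum_{y\in L_{\xi'}}\mathcal W(x,y,v(y)-v(x)).
\]
By \eqref{kernel}, $B_{\xi,\xi'}\ge-C\delta$. By \eqref{box},
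\begin{equation}\label{split}
B_{\xi,\xi'}\ge-N_{\xi,\xi'}-2\int_\R|Z(a)|\,da,
\end{equation}
where $Z(a):=\delta\sum_{x,y}\chi(x)\omega(y-x)\kappa_x(a)\kappa_y(a)$ and
\[
N_{\xi,\xi'}:=\delta\sum_{x,y}\chi(x)\omega(y-x)\sum_\pm\int_\R\big[-\kappa_x(a)\kappa_y(a\pm T(y-x))\big]_+\,da.
\]

The last integrand is nonzero only if one of the two factors is $-1$ and the other is $1$. Fix the point and the level at which the factor is $-1$. By \eqref{cross}, the other point then ranges over a set of measure at most $C\delta^\alpha$. Hence the average of $N_{\xi,\xi'}$ is at most
\begin{equation}\label{Nav}
C\delta^\alpha\,\frac1\delta\int_{-2}^{4-\delta}(v(x)-v(x+\delta))_+\,dx\lesssim\delta^\alpha J.
\end{equation}

Next, summation by parts in $x$ and in $y$ gives $|Z(a)|\lesssim\delta$ for all $a$. The levels $a$ at which $\one_{\{v>a\}}$ fails to be nondecreasing on $L_\xi$ or on $L_{\xi'}$ have measure at most $V_\xi+V_{\xi'}$. Let $A$ be the set of all other levels with $Z(a)\ne0$. If $a\in A$, then $\one_{\{v>a\}}$ switches from $0$ to $1$ just after a point $x_a$ on $L_\xi$ and just after a point $y_a$ on $L_{\xi'}$, with $y_a-x_a\ge\frac13$. So there are at least $c\delta^{-2}$ pairs $(x,y)\in L_\xi\times L_{\xi'}$ with $x<y$ and $v(y)\le a<v(x)$. Integrating over a subset of $A$ of measure $\min\{|A|,1\}$, we obtain
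\[
\min\{|A|,1\}\lesssim X_{\xi,\xi'}:=\delta^2\sum_{x\in L_\xi,\ y\in L_{\xi'},\ x<y}\min\{(v(x)-v(y))_+,1\}.
\]
By \eqref{m1} with $r=6$ and $|F|\lesssim J$, the average of $X_{\xi,\xi'}$ is at most $CJ$.

If $|A|\ge1$, we use $B_{\xi,\xi'}\ge-C\delta$; otherwise we use \eqref{split}. In both cases,
\[
B_{\xi,\xi'}\ge-N_{\xi,\xi'}-C\delta\,(V_\xi+V_{\xi'}+X_{\xi,\xi'}).
\]
Averaging and using \eqref{Nav}, we get $B(v)\ge-C\delta^\alpha J$. Together with \eqref{uv}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{edge}}

\begin{proof}[Proof of Proposition \ref{edge}]
Choose $w_1\le\delta_1/4$ so small that $a>0$ on $[0,2w_1]$. Take smooth nonnegative functions $\beta$, supported in $[\frac12,2]$, and $\chi$, supported in $[-1,1]$, such that
\[
\sum_{j\in\Z}\beta(2^j\varepsilon)=1\quad\text{and}\quad\sum_{n\in\Z}\chi(x-n)=1.
\]
Insert the first partition of unity into \eqref{fw}. Only the indices $j$ with $\delta:=2^{-j}\le4w$ contribute.

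For such a $j$, apply Lemma \ref{ident}(iii), and replace the variable $\varepsilon$ by $L:=2^j\varepsilon R$. Then rescale by $L$ and insert the second partition of unity. The $j$th contribution to $\int_0^1f_wQ\,d\theta/\theta$ becomes
\[
\int_0^\infty\sum_{n\in\Z}L^bB(u_{L,n})\frac{dL}L,\qquad u_{L,n}(x):=L^{-b}u(L(x+n)).
\]
Here $B$ is formed with the weight
\[
\omega(R-2\delta):=\frac1R\,a\Big(\frac\delta R\Big)\zeta\Big(\frac\delta{Rw}\Big)\beta\Big(\frac1R\Big).
\]
This weight is nonnegative and supported in $[\frac13,2]$, and its $C^2$ norm is bounded independently of $j$ and $w$.

The functions $u_{L,n}$ are reduced, so Lemma \ref{window} applies to them. For fixed $L$, the windows have bounded overlap. A given scale $R$ enters $\cS_\delta(u_{L,n})$ only when $R/200\le L\le2^jR$. Hence, by Lemma \ref{ident}(ii),
\[
\int_0^\infty\sum_{n\in\Z}L^b\cS_\delta(u_{L,n})\frac{dL}L\lesssim j\,\cS.
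\]
So the $j$th contribution is at least $-Cj2^{-j\alpha/2}\cS$. Summing over $2^{-j}\le4w$ finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{line}}\label{s5}

\begin{proof}[Proof of Theorem \ref{line}]
We split the constant function $1$ on $(0,1)$ into three parts.

Fix a smooth positive function $\varrho$ on $(0,1]$ that is a constant multiple of $t^{-3/2}$ near $0$, is constant near $1$, and satisfies $\int_0^1t\varrho(t)\,dt=1$. Then $\varrho(t)\ge c_0t^{-3/2}$ on $(0,1]$ for some $c_0>0$. Put
\[
k_0(\theta):=\int_\theta^1(t-\theta)\varrho(t)\,dt.
\]
The function $1-k_0$ is positive on $(0,1]$. It is a linear combination of $\sqrt\theta$ and $\theta$ near $0$, and it is a polynomial near $1$. By Fubini's theorem,
\begin{equation}\label{k0}
\int_0^1k_0Q\,d\theta=\int_0^1\varrho\,\cP\,dt\ge c_0\int_0^1t^{-3/2}\cP(t)\,dt.
\end{equation}

For $\theta<1$ and any polynomial $a$, the substitution $t=(1-\theta)/\varepsilon$ gives
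\begin{equation}\label{mellin}
f_w(\theta)=\int_1^3a\Big(\frac{1-\theta}t\Big)\zeta\Big(\frac{1-\theta}{tw}\Big)(1-|t-2|)\frac{dt}t.
\end{equation}
If the factor $\zeta$ is omitted, the monomial $a(\varepsilon)=\varepsilon^m$ produces a positive multiple of $(1-\theta)^m$. We may therefore choose $a$, with $a(0)>0$, so that this integral without $\zeta$ equals $\theta(1-k_0(\theta))$ for $\theta$ near $1$. For small $w$, it follows from \eqref{mellin} that $f_w$ is smooth on $(0,1)$ and satisfies
\[
0\le f_w\le\theta(1-k_0),\qquad f_w=\theta(1-k_0)\ \text{ on }[1-w,1),\qquad f_w=0\ \text{ on }(0,1-6w].
\]
Hence $\nu:=1-k_0-f_w/\theta$, extended by $0$ to $[1,\infty)$, satisfies the assumptions of Proposition \ref{soft} with a constant $A_w$ depending only on $w$.

Let $u$ be a reduced step function and $\gamma\le\gamma_1$. We combine Lemma \ref{ident}(i), \eqref{k0}, and Propositions \ref{soft} and \ref{edge}. Since $\cS\le\int_0^1t^{-3/2}\cP\,dt$, we obtain
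\[
bE(u)-H(u)=\int_0^1\Big(k_0+\nu+\frac{f_w}\theta\Big)Q\,d\theta\ge\big(c_0-A_wo_\gamma-Cw^{\alpha/4}\big)\int_0^1t^{-3/2}\cP(t)\,dt.
\]
First fix $w$ with $Cw^{\alpha/4}\le c_0/2$. Then choose $\gamma_0\le\gamma_1$ such that $A_wo_\gamma\le c_0/2$ for all $\gamma\le\gamma_0$. For these $\gamma$, the right-hand side is nonnegative, and Lemma \ref{reduce} gives the inequality. For a single jump, $Q\equiv0$, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{known}(i) and \ref{slice}, it suffices to show that $C^{\cell}_{1,\gamma}\ge2/b$. Take $\lambda_j$, $\rho_j$, and $V_j$ from Lemma \ref{known}(ii) with $N=1$. Extend $V_j$ by $-\frac12$ on the left of $Q_0$ and by $\frac12$ on the right.

Consider a pair with one point outside $Q_0$, at distance $r$ from the other. If $r\ge\rho_j$, the increment of $V_j$ is at most $r+\|V_j-\ell\|_{L^\infty(Q_0)}$, which is less than $\lambda_jr^b$ for large $j$. If $r<\rho_j$, the increment is at most $r$. In that case the pair contributes only if $r\le\lambda_j^{-1/\gamma}$ and its other point lies in $Q_0$ within $\rho_j$ of the boundary. Theorem \ref{line} therefore gives, for large $j$,
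\[
\frac2b\le G_{\lambda_j,\gamma}(V_j;\R)\le G_{\lambda_j,\gamma}(V_j;Q_0)+\frac{C\rho_j}\gamma.
\]
Letting $j\to\infty$ proves the theorem.
\end{proof}

\section{Rippled Interfaces in the Plane}\label{s6}

In this section $\gamma$ is large, and $o(\cdot)$ refers to $b\to\infty$. We replace a flat unit jump by three nearby wavy jumps whose ripples have alternating signs.

\begin{proof}[Proof of Theorem \ref{plane}]
Let $\beta:=\pi/\log2$, so that $2^{i\beta}=-1$. Put
\[
Z:=\frac{1+\frac{16}3\,3^{-i\beta}}{1+i\beta}.
\]
Since $\beta\log3\in(\frac{3\pi}2,2\pi)$, the numerator has squared modulus greater than $29$. Also, $1+\beta^2<22$. Hence $|Z|>1$.

Choose $\vartheta$ with $e^{i\vartheta}Z=|Z|$, and choose $k\in[\beta b,\beta b+2\pi)$ with $k\equiv\vartheta\pmod{2\pi}$. Let $\delta:=b^{-3/4}$, and define
\[
g_m(s):=\delta\big(2m+(-1)^m\cos ks\big)\quad(m=1,2,3),\qquad U(x):=\frac13\sum_{m=1}^3\one_{\{x_2>g_m(x_1)\}}.
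\]
Note that $g_1\le g_2\le g_3$. An overline will denote the mean over a period in $x_1$. The energy of $U$ per unit length, at $\lambda=1$, is
\[
e:=\frac2b\int_0^1\frac1R\int_{\mathbb S^1}\overline{\big|\{x_2:U(x+R\omega)-U(x)\ge t\}\big|}\,d\mathcal H^1(\omega)\,dt,\qquad R:=t^{1/b}.
\]
As $\lambda\to\infty$, the functions $U(\lambda^{1/b}\,\cdot)$ converge to $\one_{\{x_2>0\}}$ in $L^1(Q_0)$, and their energies $G_{\lambda,\gamma}(\cdot;Q_0)$ are at most $e+o(1)$. By Lemma \ref{known}(i), $C^{\cell}_{2,\gamma}\le e$. So it suffices to show that $be/2<2$.

For two points $x$ and $y$ and for $d\in\{0,1,2,3\}$, the number of indices $m$ with $x_2\le g_m(x_1)$ and $y_2>g_{m+d}(y_1)$ equals $(3U(y)-3U(x)-d)_+$. The indicator of $\{3U(y)-3U(x)\ge d+1\}$ is the difference of two consecutive such numbers. Consequently,
\begin{equation}\label{e}
\frac{be}2=\sum_{d=0}^2\sum_{m=1}^{3-d}\int_0^1s_d(t)\,\mathcal A_{m,d}(t^{1/b})\,dt,
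\end{equation}
where $s_0:=\one_{(0,1/3)}$, $s_1:=\one_{(1/3,2/3)}-\one_{(0,1/3)}$, $s_2:=\one_{(2/3,1)}-\one_{(1/3,2/3)}$, and
\[
\mathcal A_{m,d}(R):=\frac1R\int_{\mathbb S^1}\overline{(R\omega_2+D)_+}\,d\mathcal H^1(\omega),\qquad D:=g_m(x_1)-g_{m+d}(x_1+R\omega_1).
\]

Let $R\in[\frac12,1]$. We have $|D|\lesssim\delta$ and $\overline D=-2d\delta$, so $(R\omega_2+D)\one_{\{\omega_2>0\}}$ contributes $2-2\pi d\delta/R$ to $\mathcal A_{m,d}(R)$. The remainder $(R\omega_2+D)_+-(R\omega_2+D)\one_{\{\omega_2>0\}}$ is supported in two arcs on which $|\omega_2|\lesssim\delta$. On these arcs $\omega_1=\pm1+O(\delta^2)$, so $D$ is within $O(b\delta^3)$ of its value $D_\pm$ at $\omega_1=\pm1$. The integral of the remainder over each arc is therefore $D_\pm^2/(2R)+O(b\delta^4)$. Computing $\overline{D_\pm^2}$, we find
\[
\mathcal A_{m,d}(R)=2-\frac{2\pi d\delta}R+\frac{\delta^2}{R^2}\big[4d^2+1-(-1)^d\cos kR\big]+O(b\delta^4).
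\]
The range $R<\frac12$ corresponds to $t<2^{-b}$ and contributes $O(2^{-b})$ to \eqref{e}, both for $\mathcal A_{m,d}$ and for its expansion.

We have $\int s_0=\frac13$ and $\int s_1=\int s_2=0$. Also, $\int_0^1|R^{-n}-1|\,dt=O(1/b)$ for $n\in\{1,2\}$. Both $\delta/b$ and $b\delta^4$ are $o(\delta^2)$, and $\cos(kt^{1/b})\to\cos(\vartheta+\beta\log t)$ for each $t\in(0,1)$. Thus \eqref{e} gives
\[
\frac{be}2=2+\delta^2\Big[1-\int_0^1(3s_0-2s_1+s_2)(t)\cos(\vartheta+\beta\log t)\,dt\Big]+o(\delta^2).
\]
The function $3s_0-2s_1+s_2$ takes the values $5$, $-3$, and $1$ on the three thirds of $(0,1)$. Hence
\[
\int_0^1(3s_0-2s_1+s_2)(t)\,t^{i\beta}\,dt=\frac{8(\frac13)^{1+i\beta}-4(\frac23)^{1+i\beta}+1}{1+i\beta}=Z.
\]
It follows that $be/2=2-(|Z|-1)\delta^2+o(\delta^2)$, which is less than $2$ for large $b$. Since $K_2=4$, the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

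\bibitem{agmp} C. Antonucci, M. Gobbino, M. Migliorini and N. Picenni, Optimal constants for a nonlocal approximation of Sobolev norms and total variation, Anal. PDE 13 (2020), 595--625.

\bibitem{b23} H. Brezis, Some of my favorite open problems, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 34 (2023), 307--335.

\bibitem{bsvy} H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, Families of functionals representing Sobolev norms, Anal. PDE 17 (2024), 943--979.

\bibitem{bvy} H. Brezis, J. Van Schaftingen and P.-L. Yung, A surprising formula for Sobolev norms, Proc. Natl. Acad. Sci. USA 118 (2021), e2025254118.

\bibitem{dyyz} F. Dai, D. Yang, W. Yuan and Y. Zhao, Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets, arXiv:2610.04259.

\bibitem{dl} M. Deza and M. Laurent, Geometry of Cuts and Metrics, Springer, Berlin, 1997.

\bibitem{gp} M. Gobbino and N. Picenni, Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms, arXiv:2311.05560.

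\bibitem{la} P. Lahti, A sharp lower bound for a class of non-local approximations of the total variation, arXiv:2310.03550.

\bibitem{ll} P. Lahti and Z. Li, Non-local functionals, total variation, and Gamma-convergence with respect to area-strict convergence, arXiv:2502.06613.

\bibitem{l1} X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, $\Gamma$-convergence of weak-type nonlocal functionals on bounded domains, arXiv:2608.18414.

\bibitem{l2} X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, Gamma-convergence of weak-type nonlocal functionals, arXiv:2610.07001.

\bibitem{ntv} F. Nazarov, S. Treil and A. Volberg, The $Tb$-theorem on non-homogeneous spaces, Acta Math. 190 (2003), 151--239.

\bibitem{n11} H.-M. Nguyen, $\Gamma$-convergence, Sobolev norms, and BV functions, Duke Math. J. 157 (2011), 495--533.

\bibitem{p24} N. Picenni, New estimates for a class of non-local approximations of the total variation, arXiv:2307.16471.

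\bibitem{p26} N. Picenni, Lower bounds and Poincar\'e inequality for the Brezis--Seeger--Van Schaftingen--Yung functionals, arXiv:2610.05929.

\end{thebibliography}

\end{document}
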